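\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{examples}[theorem]{Examples}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\gs}{\mathcal G}
\newcommand{\g}{\mathfrak g}
\newcommand{\comp}{\subset\subset}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\prn}{\mathrm{pr}^{(n)}}

\begin{document}

\title{Symmetry Criteria for Generalized Lie Group Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Lie's infinitesimal criterion for arbitrary Colombeau generalized actions of connected Lie groups under a pointwise rank condition alone, and extend it to degenerate equations. This removes the global chart, the growth conditions and the completeness assumption from a theorem of Konjik and Kunzinger. We also determine exactly which groups of standard transformations suffice to test the invariance of generalized functions and of equations. Applications to rotations and to a question of Vernaeve on periods are given.
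\end{abstract}

\section{Introduction}

A connected Lie group preserves the solution set of a smooth system $F=0$ of maximal rank if and only if $\xi F$ vanishes on that set for each of its generators $\xi$ (\cite{Olv}, Th.\ 2.8). The computation of symmetries of differential equations rests on this fact. In order to treat nonlinear equations with singularities, Kunzinger and Oberguggenberger \cite{KO} allowed both the equation and the group action to be Colombeau generalized functions. Konjik and Kunzinger \cite{KK} carried the theory over to manifolds, using the manifold-valued generalized functions and flows of \cite{KSV,KOSV}. Their main theorem (\cite{KK}, Th.\ 5.2) is, to our knowledge, the most general form of the criterion available in this setting. It concerns one-parameter groups and has three hypotheses. The action must be strictly $\gs$-complete. A single generalized chart, onto $\R^m$ or onto a box, must turn $F$ into a projection near the whole solution set. Finally, in this chart the generator must either grow at most linearly, uniformly in the regularization parameter $\eps$, or have first derivatives that are locally $O(|\log\eps|)$.

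A second way of testing invariance is to use only standard group elements. Pilipovi\'c, Scarpalezos and Valmorin \cite{PSV} showed that a generalized function invariant under all standard translations is constant. The corresponding result for rotations is \cite{KK}, Th.\ 7.6 (see also \cite{KK2}). Vernaeve \cite{V} extended it to smooth one-parameter groups and to the groups $\mathsf O(p,q)$. He also proved that a generalized function on $\R$ with periods $1$ and $\alpha$ is constant if $\alpha$ is an algebraic irrational. He observed that his argument needs only an inequality of Liouville type, and asked whether every irrational $\alpha$ will do.

The paper is organized as follows. Section \ref{not} fixes notation, and section \ref{act} contains a stability estimate valid for every generalized action of a connected Lie group $G$. In section \ref{rank} we attach an order $\theta\ge1$ to a generalized equation and show that maximal rank at each solution implies $\theta=1$. The main result is Theorem \ref{main}: for an equation of order $\theta$, symmetry is equivalent to the vanishing of the first $\lfloor\theta\rfloor$ Lie derivatives on the solution set. In particular the classical criterion holds without any of the three hypotheses above. The number $\lfloor\theta\rfloor$ is optimal. For polynomial systems with generalized coefficients we obtain a criterion with no assumption on rank or order, whereas for general $F$ an example shows that some assumption is needed. Section \ref{de} gives the consequence for differential equations.

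Sections \ref{dense} and \ref{std} deal with standard group elements. A subgroup $\Gamma\subseteq G$ suffices to test the invariance of functions, or of equations of finite order, if and only if it is dense and satisfies a Diophantine condition in the abelianization (Theorem \ref{stdthm}). We also characterize the subgroups that suffice for completely arbitrary equations; $G$ itself is one of them (Theorem \ref{arb}). It follows that for $n\ge3$ a group of rotations characterizes rotational invariance in $\gs(\R^n)$ exactly when it has a dense orbit on the sphere, so that two rotations are enough. The answer to Vernaeve's question is negative, and the exceptions are precisely the Liouville numbers.

Several of the tools are borrowed. The telescoping sum in Lemma \ref{shadow} is the usual way of propagating local errors in the numerical analysis of ODEs (\cite{HNW}), and flow invariance of closed sets under a tangency condition is a classical theme (\cite{Br}). The commutator iteration in section \ref{dense} is that of Solovay and Kitaev (\cite{Ki,DN}; see \cite{Ku} for semisimple and perfect groups). For compact groups, related Diophantine properties were studied by Dolgopyat \cite{Do}. Liouville numbers play the same role here as in the theory of global hypoellipticity (\cite{GW}). A Baire argument, as in Theorem \ref{arb}, was used for translations in \cite{PSV}.

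\section{Notations}\label{not}

Our reference for Colombeau algebras is \cite{book}. Throughout, $M$ is a connected paracompact manifold with a complete Riemannian metric and distance $d$. Nets are indexed by $\eps\in(0,1]$, with no regularity in $\eps$ required. A net of numbers is \emph{moderate} if it is $O(\eps^{-N})$ for some $N$ and \emph{negligible} if it is $O(\eps^q)$ for all $q$. The quotient ring is $\widetilde\R$. The special Colombeau algebra $\gs(M)$ is the analogous quotient for nets of real smooth functions, the estimates being imposed on each derivative on each compact set.

A net of maps $M\to M'$ is \emph{c-bounded} if, for small $\eps$, it sends each compact set into a fixed compact set. The space $\gs[M,M']$ consists of the c-bounded nets $(u_\eps)_\eps$ of smooth maps such that $(f\circ u_\eps)_\eps$ is moderate for all $f\in\mathcal C^\infty(M')$. Two nets are identified if these compositions always differ negligibly (\cite{KSV}, Prop.\ 3.2, Th.\ 3.3). Such maps can be composed with each other and with elements of $\gs(M')$ (\cite{KSV}, Th.\ 3.6; \cite{KK}, Lemma 7.1).

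The set $\widetilde M_c$ consists of the classes $\tilde x=[(x_\eps)_\eps]$ of nets that eventually stay in a compact set, two nets being identified if their distance is negligible. Generalized functions are determined by their values on $\widetilde M_c$. For $F\in\gs(M)^l$ we put
$$S_F=\{\tilde x\in\widetilde M_c: F(\tilde x)=0\}.$$
Given $\eps_n\searrow0$, points $y_n$ in a compact set and $\tilde x\in\widetilde M_c$, consider the net that equals $y_n$ for $\eps=\eps_n$ and $x_\eps$ otherwise. We say that its class is obtained by \emph{inserting} the $y_n$ into $\tilde x$.

By $G$ we denote a connected Lie group with unit $e$, Lie algebra $\g$ and a left invariant Riemannian metric. We write $|g|=d(e,g)$ and $B_R=\{g:|g|\le R\}$. Thus $B_R$ is compact, $|gh|\le|g|+|h|$, $|g^{-1}|=|g|$ and $d(g,h)=|g^{-1}h|$. If $U$ is a compact neighborhood of $e$, each $B_R$ lies in a power of $U$. Hence the group $\widetilde G_c$ is generated by the points that have a representative in $U$.

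\section{Generalized Group Actions}\label{act}

\begin{definition}
A generalized action of $G$ on $M$ is an element $\Phi\in\gs[G\times M,M]$ such that $\Phi(e,\cdot)=\mathrm{id}$ in $\gs[M,M]$ and $\Phi(gh,x)=\Phi(g,\Phi(h,x))$ in $\gs[G\times G\times M,M]$.
\end{definition}

For $G=\R$ this is \cite{KK}, Def.\ 3.1. We fix a representative $(\Phi_\eps)_\eps$. The maps $\Phi_\eps$ need not be group actions. For each $R$ and each $K\comp M$, however, there are $N\in\N$ and a negligible net $(\nu_\eps)_\eps$ such that, for small $\eps$, $g,h\in B_R$ and $x,y\in K$,
\begin{gather}
d(\Phi_\eps(g,x),\Phi_\eps(h,y))\le\eps^{-N}\bigl(d(g,h)+d(x,y)\bigr),\label{lip}\\
d(\Phi_\eps(e,x),x)\le\nu_\eps,\qquad d\bigl(\Phi_\eps(gh,x),\Phi_\eps(g,\Phi_\eps(h,x))\bigr)\le\nu_\eps.\label{law}
\end{gather}
To see this, compose with an embedding of $M$ into a Euclidean space; on compact sets $d$ is equivalent to the Euclidean distance.

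The \emph{generator} belonging to $X\in\g$ acts on $f\in\gs(M)$ by
$$\xi_Xf=\partial_t\big|_{0}\,f(\Phi(\exp tX,\cdot))\in\gs(M).$$
For $G=\R$ this is differentiation along the infinitesimal generator of \cite{KK}. Differentiating the group law gives $\partial_tf(\Phi(\exp tX,x))=(\xi_Xf)(\Phi(\exp tX,x))$, and therefore
\begin{equation}\label{powers}
\xi_X^jf=\partial_t^j\big|_0\,f(\Phi(\exp tX,\cdot))\qquad(j\ge0).
\end{equation}

\begin{definition}
$\Phi$ is a symmetry group of the equation $F=0$, where $F\in\gs(M)^l$, if $\Phi(\tilde g,\tilde x)\in S_F$ for all $\tilde g\in\widetilde G_c$ and $\tilde x\in S_F$.
\end{definition}

For systems we thus work with the common solution set, as in the classical theory and in the proof of \cite{KK}, Th.\ 5.2.

A finite sequence $(g_1,\dots,g_n)$ in $G$ is called an \emph{$R$-chain} if all the partial products $w_j=g_j\cdots g_1$ lie in $B_R$. Its \emph{product} is $w_n$, with the convention $w_0=e$. The next lemma says that errors made along a chain are amplified by a single moderate factor, however long the chain is. It takes the place of Gronwall's inequality, which is the source of the growth conditions in \cite{KK}.

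\begin{lemma}\label{shadow}
Let $R>0$ and $K\comp M$. There are a compact set $K'\supseteq K$, an $N\in\N$ and a negligible net $\nu_\eps\ge0$ such that the following holds for small $\eps$. Let $Z\subseteq M$ be closed, let $x\in Z\cap K$, and put
\begin{equation}\label{cost}
c_\eps(g)=\nu_\eps+\max_{z\in Z\cap K'}d(\Phi_\eps(g,z),Z)\qquad(g\in G).
\end{equation}
If $(g_1,\dots,g_n)$ is an $R$-chain with product $g$ and $\sum_ic_\eps(g_i)\le\eps^N$, then
$$d(\Phi_\eps(g,x),Z)\le\nu_\eps+\eps^{-N}\sum_{i=1}^nc_\eps(g_i).$$
\end{lemma}

\begin{proof}
Let $K'$ be the closed $2$-neighborhood of a compact set that contains $K$ and, for small $\eps$, $\Phi_\eps(B_R\times K)$. Let $K''$ be the closed $1$-neighborhood of a compact set that contains $K'$ and, for small $\eps$, $\Phi_\eps(B_{2R}\times K')$. Take $N$ and $\nu_\eps\le1$ from (\ref{lip}) and (\ref{law}), applied to $B_{2R}$ and $K''$.

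Put $z_0=x$. Suppose that $z_0,\dots,z_{j-1}\in Z\cap K'$ have been chosen, and let $z_j$ be a point of $Z$ nearest to $\Phi_\eps(g_j,z_{j-1})$. Since $g_i\in B_{2R}$ and $c_\eps(g_i)\le1$, the points $\Phi_\eps(g_i,z_{i-1})$ and $z_i$ lie in $K''$ for $1\le i\le j$. Set $y_i=\Phi_\eps(w_jw_i^{-1},z_i)$ for $0\le i\le j$. We have $w_jw_i^{-1}\in B_{2R}$ and $w_jw_{i-1}^{-1}=(w_jw_i^{-1})g_i$, so
$$d(y_{i-1},y_i)\le\nu_\eps+\eps^{-N}d(\Phi_\eps(g_i,z_{i-1}),z_i)\le\eps^{-N}c_\eps(g_i).$$
As $y_0=\Phi_\eps(w_j,x)$ and $d(y_j,z_j)\le\nu_\eps$, it follows that
$$d(\Phi_\eps(w_j,x),z_j)\le\nu_\eps+\eps^{-N}\sum_{i\le j}c_\eps(g_i)\le2.$$
Hence $z_j\in K'$ and the induction continues. The case $j=n$ is the assertion.
\end{proof}

\section{Rank and order}\label{rank}

\begin{definition}
$F\in\gs(M)^l$ has maximal rank at $\tilde x\in\widetilde M_c$ if there is $p\in\N$ such that, for small $\eps$,
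$$\sigma_\eps(x_\eps)\ge\eps^p,\qquad\text{where}\quad\sigma_\eps(x)=\min\{|dF_\eps(x)^*v|: v\in\R^l,\ |v|=1\}.$$
\end{definition}

Equivalently, the Gram determinant of $dF_1,\dots,dF_l$ at $\tilde x$ is invertible in $\widetilde\R$. So the condition does not depend on the representatives. It holds at every point of $S_F$ under the assumptions of \cite{KK}, Th.\ 5.2. Indeed, if $F\circ\psi^{-1}$ is a projection for a generalized chart $\psi$ around $\tilde x$, the chain rule provides a moderate right inverse of $dF(\tilde x)$.

What we shall really use is an inequality of \L ojasiewicz type.

\begin{definition}\label{order}
Let $\theta\ge1$. We say that $F\in\gs(M)^l$ has order $\theta$ if it has a representative, with zero sets $Z_\eps=F_\eps^{-1}(0)$, such that for each $K\comp M$ there is $N$ with
\begin{equation}\label{loj}
\min\{1,d(x,Z_\eps)\}^\theta\le\eps^{-N}|F_\eps(x)|\qquad(x\in K,\ \eps\text{ small}).
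\end{equation}
If this holds with $\theta$ depending on $K$, we say that $F$ has finite order.
\end{definition}

For instance, a real analytic map $\R^m\to\R^l$ has finite order: for such a map, (\ref{loj}) with a constant in place of $\eps^{-N}$ is \L ojasiewicz's inequality \cite{Lo}.

For $F$ of finite order we always use a representative as in Definition \ref{order}. By (\ref{loj}) and the moderateness of $dF$,
\begin{equation}\label{zeros}
\tilde x\in S_F\iff(d(x_\eps,Z_\eps))_\eps\text{ is negligible}.
\end{equation}
In particular, each $\tilde x\in S_F$ has a representative with $x_\eps\in Z_\eps$ for small $\eps$.

\begin{proposition}\label{rankone}
If $S_F\ne\emptyset$ and $F$ has maximal rank at each point of $S_F$, then $F$ has order $1$.
\end{proposition}

\begin{proof}
Take any representative of $F$. Let $K\comp M$ and let $K_1$ be its closed $1$-neighborhood. We claim that there is $p$ such that, for small $\eps$,
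\begin{equation}\label{unif}
y\in K_1,\quad|F_\eps(y)|\le\eps^p\quad\Longrightarrow\quad\sigma_\eps(y)\ge\eps^p.
\end{equation}
Otherwise there are $\eps_n\searrow0$ and $y_n\in K_1$ with $|F_{\eps_n}(y_n)|\le\eps_n^n$ and $\sigma_{\eps_n}(y_n)<\eps_n^n$. Inserting the $y_n$ into a point of $S_F$ gives a point of $S_F$ at which the rank is not maximal.

We prove (\ref{loj}) with $\theta=1$ and $N=p$. Only points $x\in K$ with $|F_\eps(x)|<\eps^p$ need to be considered. On the open set where $dF_\eps$ is surjective, solve
$$\dot y=-dF_\eps(y)^*\bigl(dF_\eps(y)\,dF_\eps(y)^*\bigr)^{-1}F_\eps(x),\qquad y(0)=x.$$
Then $F_\eps(y(t))=(1-t)F_\eps(x)$. As long as $0\le t\le1$ and $y(t)\in K_1$, (\ref{unif}) gives $\sigma_\eps(y(t))\ge\eps^p$ and hence $|\dot y|\le\eps^{-p}|F_\eps(x)|<1$. So the solution stays in a compact subset of the domain of the equation and exists up to $t=1$. Thus $y(1)\in Z_\eps$ and $d(x,y(1))\le\eps^{-p}|F_\eps(x)|$.
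\end{proof}

\section{Infinitesimal criteria}\label{inf}

\begin{theorem}\label{main}
Let $\Phi$ be a generalized action of $G$ on $M$, let $\xi_1,\dots,\xi_r$ be the generators belonging to a basis $X_1,\dots,X_r$ of $\g$, and let $F\in\gs(M)^l$ have finite order. Then $\Phi$ is a symmetry group of $F=0$ if and only if
\begin{equation}\label{crit}
(\xi_i^jF)(\tilde x)=0\qquad(1\le i\le r,\ \tilde x\in S_F)
\end{equation}
for all $j\ge1$. If $F$ has order $\theta$, it suffices that (\ref{crit}) holds for $1\le j\le\lfloor\theta\rfloor$.
\end{theorem}

\begin{proof}
If $\Phi$ is a symmetry group and $\tilde x\in S_F$, then $t\mapsto F(\Phi(\exp tX_i,\tilde x))$ vanishes at all points of $\widetilde\R_c$. It is therefore zero in $\gs(\R)^l$, and (\ref{crit}) follows from (\ref{powers}).

Conversely, the products $\exp(t_1X_1)\cdots\exp(t_rX_r)$ with $|t_i|\le1$ form a compact neighborhood of $e$. So it is enough to show that $\Phi(\exp\tilde tX,\tilde x)\in S_F$ whenever $X$ is one of the $X_i$, $|t_\eps|\le1$ and $\tilde x\in S_F$. Choose $K\comp M$ and a representative with $x_\eps\in Z_\eps\cap K$ for small $\eps$. Choose $R$ such that $\exp tX\in B_R$ for $|t|\le1$. Let $K'$, $N$, $\nu_\eps$ and $c_\eps$ be as in Lemma \ref{shadow}, with $Z=Z_\eps$. For small $\eps$ the points $\Phi_\eps(\exp hX,z)$ with $|h|\le1$ and $z\in K'$ lie in a fixed compact set. Let $\theta$ be an exponent for which (\ref{loj}) holds on this set, and put $k=\lfloor\theta\rfloor$.

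For $0\le j\le k$ the net
$$\max_{z\in Z_\eps\cap K'}\Bigl|\partial_h^j\big|_0\,F_\eps(\Phi_\eps(\exp hX,z))\Bigr|$$
is negligible. Indeed, points at which the maxima are attained define an element of $S_F$, and (\ref{powers}) and (\ref{crit}) apply to it. By Taylor's formula there are $N_1$ and a negligible net $(\mu_\eps)_\eps$ such that, for small $\eps$,
$$|F_\eps(\Phi_\eps(\exp hX,z))|\le\mu_\eps+\eps^{-N_1}|h|^{k+1}\qquad(|h|\le1,\ z\in Z_\eps\cap K').$$
Let $q$ be large, $n=\lceil\eps^{-q}\rceil$ and $h=t_\eps/n$. Then $|h|\le\eps^q$, and (\ref{loj}) gives $c_\eps(\exp hX)\le\eps^{q(k+1)/\theta-N_2}$ for small $\eps$, with $N_2$ independent of $q$. Hence
$$n\,c_\eps(\exp hX)\le2\eps^{qs-N_2},\qquad\text{where } s=\frac{k+1}{\theta}-1>0.$$
The sequence consisting of $n$ copies of $\exp hX$ is an $R$-chain with product $\exp t_\eps X$. If $qs>N+N_2$, Lemma \ref{shadow} yields
$$d(\Phi_\eps(\exp t_\eps X,x_\eps),Z_\eps)\le\nu_\eps+2\eps^{qs-N_2-N}$$
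for small $\eps$. Since $q$ is arbitrarily large, the left hand side is negligible, and (\ref{zeros}) completes the proof.
\end{proof}

With Proposition \ref{rankone} we obtain the exact counterpart of the classical criterion (the case $S_F=\emptyset$ is trivial). It contains \cite{KK}, Th.\ 5.2.

\begin{corollary}\label{lie}
Let $F\in\gs(M)^l$ have maximal rank at each point of $S_F$. A generalized action of $G$ is a symmetry group of $F=0$ if and only if $\xi_1F,\dots,\xi_rF$ vanish on $S_F$.
\end{corollary}

\begin{examples}\label{exs}
(i) Let $a_\eps(x)=2+\sin(x/\eps)$, and on $\R^2$ let
$$\Phi_\eps(t,(x,y))=\Bigl(x+t,\ \frac{a_\eps(x+t)}{a_\eps(x)}\,y\Bigr),\qquad F(x,y)=y.$$
Then $\xi F=(a'/a)F$, and Corollary \ref{lie} applies. No chart satisfies the hypotheses of \cite{KK}, Th.\ 5.2. Either growth condition would force $\xi F=O(|\log\eps|)$ near the origin, whereas $(\xi F)_\eps(0,y)=y/(2\eps)$. The equation $|x|^2-1=0$ in $\R^m$, $m\ge2$, is not covered by that theorem for any action, since a c-bounded chart cannot map the sphere onto a slice of an open box.

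(ii) The bound $\lfloor\theta\rfloor$ is optimal. For $k=\lfloor\theta\rfloor$ the function $F(x)=x^k$ on $\R$ has order $\theta$, and its first $k-1$ derivatives vanish on $S_F=\{0\}$. Yet translations are not symmetries.

(iii) The assumption of finite order cannot be omitted. Let $E(y)=e^{-1/y^2}$, $E(0)=0$, and $F_\eps(x)=E(x/\sqrt{1+|\log\eps|})$. Then $S_F=\{\tilde x:x_\eps\to0\}$. Since $|E^{(j)}|\le C_jE^{1/2}$, all derivatives of $F$ vanish on $S_F$. The set $S_F$ is even invariant under every translation $\tilde t$ with $t_\eps\to0$. It is not invariant under translation by $1$.
\end{examples}

For polynomial systems no assumption is needed, even if the coefficients are zero divisors.

\begin{theorem}\label{poly}
Let the components of $F\in\gs(\R^m)^l$ be polynomials with coefficients in $\widetilde\R$. A generalized action of $G$ on $\R^m$ is a symmetry group of $F=0$ if and only if (\ref{crit}) holds for all $j\ge1$.
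\end{theorem}

\begin{proof}
Necessity was shown above without using the order. Suppose that (\ref{crit}) holds for all $j$, but that
\begin{equation}\label{bad}
|F_{\eps_n}(\Phi_{\eps_n}(g_{\eps_n},x_{\eps_n}))|\ge\eps_n^p\qquad(n\in\N)
\end{equation}
for some $\tilde x\in S_F$, $\tilde g\in\widetilde G_c$, $p\in\N$ and $\eps_n\searrow0$. We may take the $F_\eps$ to be polynomials of a fixed degree with moderate coefficients. We shall show that $F$ has finite order along a subsequence.

Let ${}^*\R$ be the ultrapower of $\R$ with respect to a free ultrafilter on $\N$, and let $\rho\in{}^*\R$ be the class of $(\eps_n)_n$. The elements bounded in absolute value by some $\rho^{-N}$ form a convex subring $\mathcal O$. Its maximal ideal $\mathfrak m$ consists of the elements bounded by every $\rho^q$. Let $\Bbbk$ be a maximal subfield of $\mathcal O$ containing $\R(\rho)$. Since $\mathcal O$ is integrally closed in ${}^*\R$, the field $\Bbbk$ is algebraically closed in ${}^*\R$ and hence real closed. If some $a\in\mathcal O$ had a residue transcendental over $\Bbbk$, then $\Bbbk(a)\subseteq\mathcal O$, contrary to maximality. So the ordered field $\mathcal O/\mathfrak m$ is algebraic over $\Bbbk$, and therefore $\mathcal O=\Bbbk\oplus\mathfrak m$.

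Replace the coefficients of $(F_{\eps_n})_n$ by their components in $\Bbbk$. This gives a polynomial map $P$ over $\Bbbk$, represented by a sequence $(P_n)_n$ of real polynomial maps. It has a zero in $\Bbbk^m$, namely the component of $(x_{\eps_n})_n$. We now use \L ojasiewicz's inequality over real closed fields (\cite{BCR}, Cor.\ 2.6.7): if $f_1,f_2$ are continuous semialgebraic functions on a closed bounded semialgebraic set and $f_1$ vanishes wherever $f_2$ does, then $|f_1|^\theta\le c|f_2|$ for some integer $\theta\ge1$ and some $c$ in the field. It yields $\theta,N\in\N$ with
$$\min\{1,d(x,P^{-1}(0))\}^\theta\le\rho^{-N}|P(x)|\qquad(x\in\Bbbk^m,\ |x|\le\rho^{-1}).$$
This is a first order statement. By the Tarski--Seidenberg principle it holds over ${}^*\R$. Hence it holds over $\R$, with $P_n,\eps_n$ in place of $P,\rho$, for all $n$ in a set of the ultrafilter. Choose $n_1<n_2<\dots$ in this set such that the coefficients of $P_{n_k}$ and $F_{\eps_{n_k}}$ differ by at most $\eps_{n_k}^k$.

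Put $F'_\eps=P_{n_k}$ for $\eps=\eps_{n_k}$ and $F'_\eps=0$ otherwise. Then $F'$ has order $\theta$, and $F'=\chi F$, where $\chi\in\widetilde\R$ is the class of the indicator function of $\{\eps_{n_k}:k\in\N\}$. If $\tilde y\in S_{F'}$, inserting the $y_{\eps_{n_k}}$ into $\tilde x$ gives a point of $S_F$. Therefore $\xi_i^jF'=\chi\,\xi_i^jF$ vanishes on $S_{F'}$. Theorem \ref{main} gives $F'(\Phi(\tilde g,\tilde x))=0$, which contradicts (\ref{bad}).
\end{proof}

\section{Differential Equations}\label{de}

We use the setting of \cite{KK}, Sec.\ 6. Let $\Phi_\eta(x,u)=(\Xi_\eta(x),\Psi_\eta(x,u))$ be a projectable generalized action of $\R$ on $\R^p\times\R^q$. For $\eta\in\widetilde\R_c$ it transforms $u\in\gs[\R^p,\R^q]$ into
$$\Phi_\eta u:x\mapsto\Psi_\eta\bigl(\Xi_{-\eta}(x),u(\Xi_{-\eta}(x))\bigr).$$
The prolongation $\prn\Phi$ constructed there is a generalized action on the jet space $(\R^p\times\R^q)^{(n)}$. By the chain rule it carries the $n$-jet of $u$ at $\tilde x$ to the $n$-jet of $\Phi_\eta u$ at $\Xi_\eta(\tilde x)$. Its generator is denoted by $\prn\xi$. We call $\Phi$ a symmetry group of a system of differential equations if each $\Phi_\eta$ maps solutions in $\gs[\R^p,\R^q]$ to solutions. The following result extends \cite{KK}, Th.\ 6.6.

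\begin{theorem}
Let $\Delta\in\gs((\R^p\times\R^q)^{(n)})^l$ have maximal rank at each point of $S_\Delta$. If $\prn\xi(\Delta)$ vanishes on $S_\Delta$, then $\Phi$ is a symmetry group of the system $\Delta(x,u^{(n)})=0$. The converse holds if every point of $S_\Delta$ is the $n$-jet of a solution.
\end{theorem}

\begin{proof}
A map $u$ is a solution if and only if its $n$-jets at all points of $\widetilde\R^p_c$ lie in $S_\Delta$, and $\Xi_\eta$ permutes $\widetilde\R^p_c$. So $\Phi$ maps solutions to solutions if $\prn\Phi$ preserves $S_\Delta$. The converse is true when $S_\Delta$ consists of jets of solutions. Now apply Corollary \ref{lie} to $\prn\Phi$.
\end{proof}

Theorems \ref{main} and \ref{poly} give criteria for degenerate systems in the same way.

\section{Dense subgroups}\label{dense}

In section \ref{inf} we reached a group element by a chain of very small steps. We now want to reach it, up to a small error, by steps taken from a given subgroup $\Gamma$ of $G$.

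Let $\varpi:\widehat G\to G$ be the universal covering. Let $V=\g/[\g,\g]$, with a Euclidean norm, and let $\ab:\widehat G\to V$ be the homomorphism whose differential is the quotient map. We write $\|s\|$ for the distance from $s\in\R$ to $\Z$.

\begin{definition}
A Liouville sequence for a subgroup $\Gamma\subseteq G$ is a sequence $\lambda_n\in V^*$ with $|\lambda_n|\to\infty$ such that
$$|\lambda_n|^k\,\|\lambda_n(\ab\,\gamma)\|\to0\quad(n\to\infty)\qquad\text{for all }k\in\N,\ \gamma\in\varpi^{-1}(\Gamma).$$
\end{definition}

\begin{examples}\label{liou}
(i) If $\g=[\g,\g]$, there are no Liouville sequences.

(ii) Let $G=\R$ and $\Gamma=\Z+\alpha\Z$ with $\alpha$ irrational. Then $\Gamma$ has a Liouville sequence if and only if $\alpha$ is a Liouville number. Indeed, integers $q_n\ge2$ with $\|q_n\alpha\|\le q_n^{-n}$ form a Liouville sequence. Conversely, let $(\lambda_n)$ be a Liouville sequence and $q_n$ an integer nearest to $\lambda_n$. Then $\|q_n\alpha\|\le\|\lambda_n\alpha\|+|\alpha|\,\|\lambda_n\|=O(|q_n|^{-k})$ for all $k$.
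\end{examples}

In the next proposition $\Gamma$ need not be countable, and no uniformity in $\gamma$ is assumed.

\begin{proposition}\label{approx}
Let $\Gamma\subseteq G$ be a dense subgroup without Liouville sequences. Then there is $R\ge1$ with the following property. Let $c_\eps:\Gamma\to[0,\infty)$ be such that $(c_\eps(\gamma))_\eps$ is negligible for each $\gamma\in\Gamma$, and let $q\in\N$. If $\eps$ is small, then for every $g\in B_1$ there is an $R$-chain $(\gamma_1,\dots,\gamma_n)$ in $\Gamma$, with product $\gamma$, such that
$$d(\gamma,g)\le\eps^q\qquad\text{and}\qquad\sum_{i=1}^nc_\eps(\gamma_i)\le\eps^q.$$
\end{proposition}

\begin{proof}
Lifting the metric, $\Gamma$ and $c_\eps$ to $\widehat G$, we may assume that $G$ is simply connected. Replacing $c_\eps(\gamma)$ by $c_\eps(\gamma)+c_\eps(\gamma^{-1})$, we may assume that $c_\eps$ is symmetric. Let $\ell_R(\gamma)\in[0,\infty]$ be the infimum of $\sum c_\eps(\gamma_i)$ over all $R$-chains in $\Gamma$ with product $\gamma$. Reversing a chain with product $\beta$ and inverting its members gives a chain for $\beta^{-1}$ with partial products $w_j\beta^{-1}$. By concatenation we therefore obtain
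\begin{equation}\label{concat}
\ell_{R+|\beta_1|+\dots+|\beta_s|}\bigl(\gamma\beta_1^{\pm1}\cdots\beta_s^{\pm1}\bigr)\le\ell_R(\gamma)+\sum_{i=1}^s\ell_R(\beta_i).
\end{equation}

\emph{Step 1: a torus quotient.} The dense subgroup $\ab(\Gamma)$ of $V$ contains a lattice $\Lambda$. Let $T=V/\Lambda$, write $|t|$ for the distance from $t\in T$ to $0$, and let $H$ be the kernel of the induced surjection $p:G\to T$. As $V$ is simply connected, the kernel of $\ab$ is connected. It thus equals the commutator group $[G,G]$, in which $[\Gamma,\Gamma]$ is dense. Each of its cosets in $H$ meets $\Gamma$, so $\Gamma\cap H$ is dense in $H$.

Choose $D\ge2$ with $p(B_{D-1})=T$. For each $w\in G$ there is $b\in B_{D-1}$ with $bw^{-1}\in H$, and hence there is $h\in\Gamma\cap H$ with $|hw|<D$. By compactness there is a finite set $E\subseteq\Gamma\cap H$ that contains such an $h$ for every $w\in B_{D+1}$. The net $\eta_\eps=\max_Ec_\eps$ is negligible.

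\emph{Step 2: approximation in $T$.} For $t\in T$ put
$$f_\eps(t)=\inf\Bigl\{\Bigl|t-\sum_{i=1}^np(\gamma_i)\Bigr|+\sum_{i=1}^n(c_\eps(\gamma_i)+\eta_\eps):\ n\ge0,\ \gamma_i\in\Gamma\cap B_1\Bigr\}.$$
The function $f_\eps$ is nonnegative and $1$-Lipschitz, $f_\eps(0)=0$, and
\begin{equation}\label{shift}
|f_\eps(t+p(\gamma))-f_\eps(t)|\le c_\eps(\gamma)+\eta_\eps\qquad(t\in T,\ \gamma\in\Gamma\cap B_1).
\end{equation}
We claim that $\kappa_\eps=\max f_\eps$ is negligible. Suppose not. Then $m=\dim V\ge1$, and $\kappa_\eps$ is at least a fixed power of $\eps$ along a sequence $\eps=\eps_n\searrow0$. We have $f_\eps\le\kappa_\eps/3$ on one ball of radius $\kappa_\eps/3$ and $f_\eps\ge2\kappa_\eps/3$ on another. So the variance of $f_\eps$ is at least a constant multiple of $\kappa_\eps^{m+2}$. Apply Parseval's identity to $f_\eps$ and to its gradient. For some fixed $a>0$ and $\eps=\eps_n$ with $n$ large, we get
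$$\sum_{\lambda\ne0}|\hat f_\eps(\lambda)|^2\ge2\eps^{2a},\qquad\sum_\lambda|\lambda|^2|\hat f_\eps(\lambda)|^2\le1,$$
where $\lambda$ runs through the dual lattice of $\Lambda$. The frequencies $|\lambda|>\eps^{-a}$ contribute at most $\eps^{2a}$ to the first sum, and there are $O(\eps^{-am})$ others. Hence there are a fixed $a'$ and frequencies $\lambda_n\ne0$ with
$$|\lambda_n|\le\eps_n^{-a},\qquad|\hat f_{\eps_n}(\lambda_n)|\ge\eps_n^{a'}.$$
Taking Fourier coefficients in (\ref{shift}) gives
$$\bigl|e^{2\pi i\lambda_n(\ab\,\gamma)}-1\bigr|\le\eps_n^{-a'}(c_{\eps_n}(\gamma)+\eta_{\eps_n})\qquad(\gamma\in\Gamma\cap B_1).$$
Thus $\|\lambda_n(\ab\,\gamma)\|=O(\eps_n^k)$ for all $k$ and each $\gamma\in\Gamma\cap B_1$. Since $\Gamma$ is dense and $G$ is connected, $\Gamma\cap B_1$ generates $\Gamma$, so the same holds for each $\gamma\in\Gamma$. If one frequency $\lambda\ne0$ occurred infinitely often, it would map the dense set $\ab(\Gamma)$ into $\Z$, which is impossible. So $|\lambda_n|\to\infty$, and $(\lambda_n)$ is a Liouville sequence. This contradiction proves the claim.

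Put $\tau_\eps=\kappa_\eps+e^{-1/\eps}$. Given $t\in T$, choose $\gamma_1,\dots,\gamma_n$ for which the expression defining $f_\eps(t)$ is at most $\tau_\eps$. After each $\gamma_i$ insert an element of $E$ that brings the partial product back from $B_{D+1}$ into $B_D$. This does not affect the image under $p$. We obtain $w\in\Gamma\cap B_D$ with
\begin{equation}\label{torus}
|p(w)-t|\le\tau_\eps,\qquad\ell_{D+1}(w)\le\tau_\eps.
\end{equation}

\emph{Step 3: coarse approximation in $G$.} Fix $X_j,Y_j\in\g$ $(1\le j\le k)$ such that the $[X_j,Y_j]$ form a basis of $[\g,\g]$. The constants $\delta_0\in(0,1)$ and $C$ below will be chosen in Step 4, depending only on these data and on $\Lambda$. Put
$$\delta_n=2^{-n}\delta_0,\qquad R_0=2D+3,\qquad R_{n+1}=R_n+C\delta_n^{1/2},\qquad R=\sup_nR_n<\infty.$$
Choose a finite set $E'\subseteq\Gamma\cap H\cap B_{D+2}$ such that the open $\delta_0$-balls around its points cover $H\cap B_{D+1}$. The net $b_\eps=\tau_\eps+\max_{E'}c_\eps$ is negligible. Consider the statement
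\begin{itemize}
\item[$(P_n)$] for each $g\in B_1$ there is $\gamma\in\Gamma$ with
$$|\gamma^{-1}g|\le\delta_n,\qquad|p(\gamma)-p(g)|\le\tau_\eps,\qquad\ell_{R_n}(\gamma)\le(4k+1)^nb_\eps.$$
\end{itemize}
We show that $(P_0)$ holds for small $\eps$. By compactness, the balls just chosen cover $\{y\in B_{D+1}:|p(y)|\le\tau_\eps\}$ if $\eps$ is small. Given $g\in B_1$, take $w$ as in (\ref{torus}) for $t=p(g)$. Then $w^{-1}g$ belongs to this set, so $|h^{-1}w^{-1}g|<\delta_0$ for some $h\in E'$. The element $\gamma=wh$ satisfies $(P_0)$: use the chain consisting of $h$ followed by a $(D+1)$-chain for $w$.

\emph{Step 4: refinement by commutators.} We show that $(P_n)$ implies $(P_{n+1})$ provided that $\tau_\eps\le\delta_n^{3/2}$. Write $\delta=\delta_n$. We take $\delta_0$ so small that the following computations take place in a fixed exponential chart inside $B_1$, on which $|p(\cdot)|=|\ab(\cdot)|$. The implied constants do not depend on $n$, $\eps$, $c_\eps$, $g$ or $\delta_0$.

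Let $g\in B_1$, take $\gamma$ from $(P_n)$, and write $\gamma^{-1}g=\exp Y$ with $Y=O(\delta)$. The image of $Y$ in $V$ has norm at most $\tau_\eps$. Hence
$$Y=\sum_{j=1}^kt_j[X_j,Y_j]+O(\delta^{3/2}),\qquad t_j=O(\delta).$$
Set $U_j=\operatorname{sgn}(t_j)|t_j|^{1/2}X_j$ and $W_j=|t_j|^{1/2}Y_j$. These vectors are $O(\delta^{1/2})$. Applying $(P_n)$ to $\exp U_j$ and $\exp W_j$ gives $\alpha_j,\beta_j\in\Gamma$ with $\log\alpha_j=U_j+O(\delta)$ and $\log\beta_j=W_j+O(\delta)$. By the Baker--Campbell--Hausdorff formula,
$$\log(\alpha_j\beta_j\alpha_j^{-1}\beta_j^{-1})=t_j[X_j,Y_j]+O(\delta^{3/2}).$$
The product $\omega$ of these $k$ commutators thus satisfies $\log\omega=Y+O(\delta^{3/2})$. Therefore $|(\gamma\omega)^{-1}g|=O(\delta^{3/2})$, which is at most $\delta/2$ if $\delta_0$ is small enough. Moreover $p(\gamma\omega)=p(\gamma)$. Finally, $2\sum_j(|\alpha_j|+|\beta_j|)\le C\delta^{1/2}$ for a suitable $C$, and (\ref{concat}) gives $\ell_{R_{n+1}}(\gamma\omega)\le(4k+1)^{n+1}b_\eps$. This proves $(P_{n+1})$.

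Now let $n$ be minimal with $\delta_n\le\eps^q$. For small $\eps$ we have $\tau_\eps\le\eps^{3q/2}\le\delta_j^{3/2}$ for all $j<n$, so $(P_n)$ holds. As $2^n\le2\eps^{-q}$, the factor $(4k+1)^n$ is moderate. Hence $(4k+1)^nb_\eps<\eps^q$ for small $\eps$, and the proposition follows.
\end{proof}

\section{Invariance under standard transformations}\label{std}

Let $\Phi$ be a generalized action of $G$ on $M$ and let $\Gamma$ be a subgroup of $G$. A function $u\in\gs(M)$ is \emph{$\Gamma$-invariant} if $u\circ\Phi(\gamma,\cdot)=u$ for each $\gamma\in\Gamma$. It is \emph{invariant under $\Phi$} if $u(\Phi(\tilde g,\tilde x))=u(\tilde x)$ for all $\tilde g\in\widetilde G_c$ and $\tilde x\in\widetilde M_c$. A solution set $S_F$ is \emph{$\Gamma$-invariant} if $\Phi(\gamma,S_F)=S_F$ for each $\gamma\in\Gamma$. In both cases $\Gamma$-invariance need only be checked on a set generating $\Gamma$.

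\begin{theorem}\label{stdthm}
For a subgroup $\Gamma$ of a connected Lie group $G$ the following are equivalent:
\begin{itemize}
\item[(i)] $\Gamma$ is dense and has no Liouville sequence.
\item[(ii)] For every generalized action $\Phi$ of $G$ on a manifold $M$, every $\Gamma$-invariant $u\in\gs(M)$ is invariant under $\Phi$.
\item[(iii)] For every generalized action $\Phi$ of $G$ on a manifold $M$ and every $F\in\gs(M)^l$ of finite order with $\Gamma$-invariant solution set, $\Phi$ is a symmetry group of $F=0$.
\item[(iv)] Every $u\in\gs(G)$ that is invariant under left translation by the elements of $\Gamma$ is constant.
\end{itemize}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii) Take $R$ from Proposition \ref{approx} and let $K\comp M$. By $\Gamma$-invariance and the group law,
$$c_\eps(\gamma)=\max\{|u_\eps(\Phi_\eps(\gamma w,x))-u_\eps(\Phi_\eps(w,x))|:\ w\in B_R,\ x\in K\}$$
is negligible for each $\gamma\in\Gamma$. Let $\eps^{-N}$ be a Lipschitz constant of $u_\eps\circ\Phi_\eps$ on $B_R\times K$. Summing along the chains given by the proposition, we find for each $q$ and small $\eps$ that
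$$|u_\eps(\Phi_\eps(g,x))-u_\eps(\Phi_\eps(e,x))|\le\eps^q+\eps^{q-N}\qquad(g\in B_1,\ x\in K).$$
So $u$ is invariant under all $\tilde g$ with a representative in $B_1$, and these generate $\widetilde G_c$.

(i)$\Rightarrow$(iii) Let $\tilde x\in S_F$, with $x_\eps\in Z_\eps\cap K$ for some $K\comp M$ and small $\eps$. With the same $R$, define $c_\eps$ by (\ref{cost}) for $Z=Z_\eps$. For fixed $\gamma\in\Gamma$, points at which the maximum in (\ref{cost}) is attained define an element of $S_F$. Hence $c_\eps(\gamma)$ is negligible, by $\Gamma$-invariance and (\ref{zeros}). Proposition \ref{approx}, Lemma \ref{shadow} and (\ref{lip}) now give, for all large $q$ and small $\eps$,
$$d(\Phi_\eps(g,x_\eps),Z_\eps)\le\nu_\eps+2\eps^{q-N}\qquad(g\in B_1),$$
with $N$ independent of $q$. We conclude by (\ref{zeros}) and the same generation argument.

(ii)$\Rightarrow$(iv) Let $G$ act on itself by left translation.

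It remains to show that (iii) and (iv) fail if (i) does. We construct a nonconstant $\Gamma$-invariant $u\in\gs(G)$ with $|u_\eps|\le1$. This contradicts (iv). It also contradicts (iii): let $G$ act on the first factor of $G\times\R$ and take $F(g,y)=y-u(g)$, which has order $1$.

If $\Gamma$ is not dense, pull back a nonconstant smooth function $\overline\Gamma\backslash G\to[0,1]$. Otherwise let $(\lambda_n)$ be a Liouville sequence. We may assume that $\eps_n=1/|\lambda_n|$ is strictly decreasing and at most $1$. On $\widehat G$ put $v_\eps=\cos(2\pi\lambda_n\circ\ab)$ for $\eps=\eps_n$ and $v_\eps=1$ otherwise. This net is moderate. For $\gamma\in\varpi^{-1}(\Gamma)$ we have
$$|v_{\eps_n}(\gamma x)-v_{\eps_n}(x)|\le2\pi\|\lambda_n(\ab\,\gamma)\|,$$
so its class $v$ is invariant under $\varpi^{-1}(\Gamma)$. It is not constant, since $v_{\eps_n}$ takes both values $\pm1$ on the unit ball for large $n$.

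To descend to $G$, take a locally finite partition of unity on $G$ with compact supports in evenly covered open sets. Lift each member to one sheet, and let $\varphi$ be the sum of the lifts. Then $\sum_{z\in\ker\varpi}\varphi(zx)=1$, and on a compact set only finitely many $z$ contribute. Define
$$u_\eps(\varpi(x))=\sum_{z\in\ker\varpi}\varphi(zx)\,v_\eps(zx).$$
As $v$ is invariant under $\ker\varpi$, we have $u\circ\varpi=v$ in $\gs(\widehat G)$. So $u$ has the required properties.
\end{proof}

By Example \ref{liou}(i), every dense subgroup suffices if $\g=[\g,\g]$. This covers $\mathsf{SL}(n,\R)$ for $n\ge2$, as well as the connected rotation, Euclidean, Lorentz and Poincar\'e groups of $\R^n$ for $n\ge3$. Example \ref{liou}(ii) settles the question in \cite{V}, Sec.\ 6. The sufficiency of the following condition is essentially due to Vernaeve.

\begin{corollary}
Let $\alpha\in\R$. Every $u\in\gs(\R)$ with periods $1$ and $\alpha$ is constant if and only if $\alpha$ is irrational and not a Liouville number.
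\end{corollary}

We can now give the optimal form of \cite{KK}, Th.\ 7.6. Say that a subgroup $\Gamma\subseteq\SO(n,\R)$ \emph{characterizes rotational invariance} if every $u\in\gs(\R^n)$ with $u\circ A=u$ for all $A\in\Gamma$ satisfies $u\circ A=u$ for all $A\in\SO(n,\widetilde\R)$. By polar decomposition, each element of $\SO(n,\widetilde\R)$ has a representative in $\SO(n,\R)$.

\begin{corollary}\label{rot}
(i) For $n\ge3$, a subgroup $\Gamma\subseteq\SO(n,\R)$ characterizes rotational invariance if and only if it has a dense orbit on the unit sphere.

(ii) For $n=2$, it does so if and only if it is dense and has no Liouville sequence. In particular, the single rotation by $2\pi\alpha$ suffices if and only if $\alpha$ is irrational and not a Liouville number.
\end{corollary}

\begin{proof}
(i) The condition means that the compact group $L=\overline\Gamma$ is transitive on the sphere. If it is not, take a smooth function on $\R^n$ that equals $0$ on one $L$-orbit in the sphere and $1$ on another. Its average over $L$ is $\Gamma$-invariant but not rotationally invariant.

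Suppose that $L$ is transitive. Then so is its identity component $L_0$. The commutator group $L'$ of $L_0$ is compact, connected and semisimple, and it is transitive too, by the following standard argument. Let $Q\subseteq L_0$ be the stabilizer of a point. The sphere $L_0/Q$ fibers over the torus $L_0/L'Q$ with connected fibers, namely the $L'$-orbits. Since the sphere is simply connected, the torus is a point.

Now $\Gamma\cap L_0$ is dense in $L_0$, so its commutator group is dense in $L'$. Apply Theorem \ref{stdthm} to $L'$. For $\Gamma$-invariant $u$ and every $r>0$ it shows that the net
$$\max\{|u_\eps(Ax)-u_\eps(x)|:A\in L',\ |x|\le r\}$$
is negligible. As $L'$ and $\SO(n,\R)$ have the same orbits, this maximum is unchanged when $L'$ is replaced by $\SO(n,\R)$.

(ii) Sufficiency follows from Theorem \ref{stdthm}. If the condition fails, the theorem provides a nonconstant $\Gamma$-invariant generalized function $v$ on the unit circle. Then $u(x)=\varphi(|x|)\,v(x/|x|)$, with $\varphi\in\mathcal D((0,\infty))$ and $\varphi(1)=1$, is a counterexample. The last assertion follows from Example \ref{liou}(ii).
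\end{proof}

A connected semisimple Lie group has a dense subgroup with two generators (\cite{Kur}). Hence two rotations suffice in every dimension $n\ge3$. In $\R^3$, any two rotations of infinite order about different axes will do, with no arithmetic condition on the angles. A single rotation never suffices for $n\ge3$, because $L'$ is then trivial.

Finally we drop all assumptions on the equation. By Example \ref{exs}(iii), the group elements infinitely close to $e$ no longer detect symmetry. The standard elements still do.

\begin{theorem}\label{arb}
For a subgroup $\Gamma$ of a connected Lie group $G$ the following are equivalent:
\begin{itemize}
\item[(i)] For every generalized action $\Phi$ of $G$ on a manifold $M$ and every $F\in\gs(M)^l$ with $\Gamma$-invariant solution set, $\Phi$ is a symmetry group of $F=0$.
\item[(ii)] If $C_1\subseteq C_2\subseteq\dots$ are compact subsets of $G$, not all empty, and each $\gamma C_k$ $(\gamma\in\Gamma,\ k\ge1)$ is contained in some $C_j$, then $\bigcup_kC_k=G$.
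\end{itemize}
In particular, (i) holds for $\Gamma=G$ and fails for every proper $\sigma$-compact subgroup.
\end{theorem}

\begin{proof}
(ii)$\Rightarrow$(i) Taking $C_k=\overline\Gamma\cap B_k$ shows that $\Gamma$ is dense. Suppose that $S_F$ is $\Gamma$-invariant but $\Phi$ is not a symmetry group. Then (\ref{bad}) holds for some $\tilde x\in S_F$, $\tilde g\in\widetilde G_c$, $p\ge1$ and $\eps_n\searrow0$. We may assume that $g_n:=g_{\eps_n}$ converges to some $g_\infty\in G$. Put
$$v_n(h)=|F_{\eps_n}(\Phi_{\eps_n}(h,x_{\eps_n}))|,\qquad C_k=\{h\in B_k:\ v_n(hg_n)\ge\eps_n^k\text{ for all }n\ge k\}.$$
These sets are compact and increasing, and $e\in C_p$.

Suppose that some $\gamma C_k$ lies in no $C_j$. For each $j\ge k+|\gamma|$ there are then $h_j\in C_k$ and $n_j\ge j$ with $v_{n_j}(\gamma h_jg_{n_j})<\eps_{n_j}^j$. Keep an infinite set of indices $j$ along which $n_j$ is strictly increasing. Insert the points $\Phi_\eps(\gamma h_jg_\eps,x_\eps)$, $\eps=\eps_{n_j}$, into $\tilde x$. This gives a point $\tilde y\in S_F$. But $\Phi(\gamma^{-1},\tilde y)\notin S_F$, since $v_{n_j}(h_jg_{n_j})\ge\eps_{n_j}^k$. This contradicts $\Gamma$-invariance.

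Hence $\bigcup_kC_k=G$ by (ii). By Baire's theorem some $C_k$ contains a nonempty open set $U$. Choose $\gamma\in\Gamma\cap Ug_\infty$. For large $n$ we have $\gamma g_n^{-1}\in U$ and thus $v_n(\gamma)\ge\eps_n^k$. So $\Phi(\gamma,\tilde x)\notin S_F$, again a contradiction.

(i)$\Rightarrow$(ii) Let the $C_k$ be as in (ii); we may assume that none is empty. Choose a moderate net of smooth functions $\rho_\eps\ge0$ on $G$, supported in $B_\eps$ and of integral $1$ for left Haar measure. Put
$$\varphi_{k,\eps}(x)=\int_{d(y,C_k)\le(k+1)\eps}\rho_\eps(x^{-1}y)\,dy,\qquad F_\eps=\sum_{k=1}^\infty(\eps/2)^k\varphi_{k,\eps}.$$
The derivatives of $\varphi_{k,\eps}$ satisfy moderate bounds on compact sets uniformly in $k$, so $F\in\gs(G)$. We have $0\le\varphi_{k,\eps}\le1$. Moreover $\varphi_{k,\eps}(x)=1$ if $d(x,C_k)\le k\eps$, and $\varphi_{k,\eps}(x)=0$ if $d(x,C_k)>(k+2)\eps$. It follows that
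$$S_F=\{\tilde x\in\widetilde G_c:\ d(x_\eps,C_k)/\eps\to\infty\text{ for every }k\}.$$
Indeed, if $F(\tilde x)=0$, then $d(x_\eps,C_k)\ge d(x_\eps,C_j)>j\eps$ for each $j\ge k$ and small $\eps$. Conversely, if $\tilde x$ lies in the set on the right, then each term of the series vanishes at $x_\eps$ for small $\eps$, so $F_\eps(x_\eps)$ is negligible.

Since $d(\gamma x,C_k)=d(x,\gamma^{-1}C_k)\ge d(x,C_j)$ for a suitable $j$, the set $S_F$ is invariant under left translation by $\Gamma$. By (i) it is invariant under $G$. Its standard points form the set $G\setminus\bigcup_kC_k$. This set is $G$-invariant and different from $G$, so it is empty.

Finally, (ii) clearly holds for $\Gamma=G$. If $\Gamma$ is the union of an increasing sequence of compact sets $A_k\ni e$, then the sets $C_k=A_k\cdots A_k$ ($k$ factors) satisfy the hypothesis of (ii) and have union $\Gamma$. So (ii) forces $\Gamma=G$.
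\end{proof}

\end{document}
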